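\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ter}[thm]{Terminology}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\mVF}{\mu\VF^{\diamond}}
\newcommand{\mRV}{\mu\RV^{\mathrm{db}}}
\newcommand{\mL}{\mu\mathbb{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
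\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sub}{\subseteq}
\newcommand{\fun}{\longrightarrow}
\newcommand{\efun}{\longmapsto}
\newcommand{\dpar}[1]{(\!(#1)\!)}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gsk}{\mathbf{K}_+}
\DeclareMathOperator{\ggk}{\mathbf{K}}

\begin{document}

\title{Charts and the bounded integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of the bounded integral of Forey and Yin, in which the integral of a set is the index set of any partition of it into cells. The construction quotes only basic model theory of algebraically closed valued fields and the Jacobian property in one variable. The original theorem needs one correction: the aperture of an annular blowup must be allowed to vary over its locus. An example shows that the theorem is false otherwise.
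\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The integration theory of Hrushovski and Kazhdan \cite{HK} expresses the definable sets of an algebraically closed valued field of equicharacteristic zero in terms of the sort $\RV$ of leading terms. It has a version without volume forms and a version with them, in which null sets are discarded. To complete the construction of the motivic Milnor fiber begun in \cite{HL}, Forey and Yin \cite{FY} introduced a common refinement of the two, the \emph{bounded integral}, which is also used in \cite{FiY}. The aim of this paper is to give a short proof of their main theorem \cite[Theorem~7.26]{FY} and to correct its statement in one place.

We first describe the result, leaving the exact definitions to \S\,\ref{sec:cat}. The reader may think of the field $\tilde\C$ of Puiseux series, with parameters from $\C\dpar t$. The objects of the category $\mVF[k]$ are, roughly, the bounded clopen definable subsets of $\VF^k$ with a locally constant volume form. Its morphisms are the composites of measure-preserving homeomorphisms that move one coordinate at a time. The objects of $\mRV[k]$ are the doubly bounded definable sets in $\RV$ of dimension at most $k$, weighted by a function into the value group $\Gamma$. Taking preimages under $\rv$ gives a lifting map $\mL$ from the second category to the first.

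The maximal ideal $\MM$ is a translate of the single disc $\rv^{-1}(1)$. For any $\tau\in\RV$ of positive valuation, it is also the union of the discs $\rv^{-1}(s)$ with $0<v(s)\le v(\tau)$ and a translate of $\rv^{-1}(\tau)$. Passing from the first description to the second, over each point of a definable locus, is an \emph{annular blowup} of \emph{aperture} $\tau$. Let $\sim$ be the relation of having isomorphic iterated blowups, and $(\bm P_{\RV})$ the corresponding ideal.

\begin{thm*}[Theorem~\ref{main}]
Over any $\VF$-generated substructure and for every $k\ge0$, the map $\mL$ induces an isomorphism of semigroups $\gsk\mRV[k]/{\sim}\fun\gsk\mVF[k]$. The inverses yield an isomorphism of graded rings
\[
\int^\diamond:\ggk\mVF[*]\fun\ggk\mRV[*]/(\bm P_{\RV}).
\]
\end{thm*}

Here an aperture is a definable \emph{function} on the locus. In \cite{FY} it is a definable \emph{constant}, which gives an ideal $(\bm P_\Gamma)\sub(\bm P_{\RV})$. \emph{With constant apertures the theorem is false}, for semigroups and for rings, over $\C\dpar t$ and over $\tilde\C$ (Proposition~\ref{counter}). This is the only change we make. The categories, the lifting map and the hypotheses are those of \cite{FY}, and they determine the kernel, so no other correction of the congruence is possible. The corrected integral still refines the two integrals of \cite{HK} (Remark~\ref{survive}).

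Our proof rests on one notion. A \emph{chart} of a set is a definable partition, indexed by a doubly bounded set in $\RV$, into cells that are iterated families of open discs. The integral is the index set. Cells are not required to have centers or to satisfy any continuity condition, and this makes charts easy to compare. In one variable, the intersection of two charts is a chart, and every refinement is an iterated blowup (Lemma~\ref{one}); variable apertures are what makes this true. In several variables, the chart we construct is already a chart for two different orders of the coordinates, with the same index set (Lemma~\ref{swap}). All inductions run over the outermost coordinate, so boundedness has to be restored only on a line, near finitely many points. Consequently we need none of the special covariant bijections, standard contractions and $2$-cell decompositions of \cite[\S\S\,6--7]{FY}, nor the proofs from \cite{Y2,Y3} that are adapted there. Curve selection and the closed graph criterion are not needed either. We use no lemma of \cite{FY} and no integration theorem; the construction quotes only Facts~\ref{basic} and~\ref{jac}.

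Several ideas come from earlier work. The reduction to one variable and a transposition, the use of averages, and lifting over generic polydiscs go back to \cite{HK}. Defining the integral directly by cell decomposition is the approach of Cluckers and Loeser \cite{CL} and of Stout and Vermeulen \cite{SV}. The latter paper is the closest in method; it treats the two integrals of \cite{HK} in Hensel minimal fields and leaves the bounded integral for further work. The computation in Lemma~\ref{swap} is the one behind the bicells of \cite{CL} and the $2$-cells of \cite{Y3}. Freezing a family near finitely many points is the ``FMT procedure'' of \cite{FY}. Lemmas~\ref{compact} and~\ref{cont} are versions of \cite[Lemma~2.52, Proposition~2.54]{FY}, which we prove directly, the second by the known device of independent neighborhoods (see \cite[\S\,4]{J}).

Section~\ref{sec:tech} collects what we need about definable sets, and \S\,\ref{sec:cat} sets up the categories. In \S\,\ref{sec:charts} we construct charts and show that $\mL$ is well defined and surjective. In \S\,\ref{sec:int} we compare charts and prove the theorem. The counterexample is in \S\,\ref{sec:counter}.

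\section{Technical preliminaries}\label{sec:tech}

\subsection{Setting and notation}

We work in a sufficiently saturated model of $\mathrm{ACVF}(0,0)$ in the language with sorts $\VF$ and $\RV$. Let $F$ be a small subfield of $\VF$, possibly trivially valued, and $F^{\ac}$ its algebraic closure. ``Definable'' and ``algebraic'' mean over $F$. This is the same as working over a $\VF$-generated substructure. Since $F$ is arbitrary, anything proved over $F$ may be used over $F(x)$. A set is \emph{$\RV$-definable} if it is definable over $F$ and finitely many elements of $\RV$.

\begin{nota}
The element $\infty=\rv(0)$ is not counted in $\RV$. The valuation on either sort is $v$. For a tuple $t$ in $\RV$ put $t^\sharp=\rv^{-1}(t)$ and $\Sigma t=\sum_i v(t_i)$. For $\gamma\in\Gamma$ put $\MM_\gamma=\{x\in\VF: v(x)>\gamma\}$ and $\OO_\gamma=\{x\in\VF:v(x)\ge\gamma\}$. A \emph{disc} is a set $c+\MM_\gamma$, and $\gamma$ is its \emph{radius}. The maximal discs not containing $c$ are the sets $c+t^\sharp$, of radius $v(t)$. Since the residue characteristic is zero, a disc contains the mean of each of its nonempty finite subsets.

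The fiber of a set $X$ over $x$ is $X_x$. We give $\VF$ the valuation topology, and $\RV$ and $\Gamma$ the \emph{discrete} topology.
\end{nota}

\begin{fact}[see {\cite[\S\,3]{HK}, \cite[\S\S\,3--4]{Y1}}]\label{basic}\leavevmode
\begin{enumerate}
\item The theory eliminates quantifiers. In particular, nontrivially valued algebraically closed subfields are elementary submodels, and a parametrically definable subset of $\VF^n$ with empty interior lies in a hypersurface.
\item The algebraic elements of $\VF$, $\RV$, $\Gamma$ are those coming from $F^{\ac}$, and $\Gamma$ is $o$-minimal.
\item Algebraic closure has the exchange property on $\RV$.
\end{enumerate}
\end{fact}

By (2), a definable subset of $\Gamma$ that is bounded above has an upper bound in $v(F^\times)$. By (3), a tuple $u$ in $\RV$ has a \emph{rank} $\rk(u/F)$, the length of a maximal independent subtuple.

\subsection{Discs and ranks}

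A function $g$ has the \emph{Jacobian property} on a disc $\gb$ if it is differentiable on $\gb$, $\rv(g')$ is constant there,
\[
v(g(x)-g(y))=v(g')+v(x-y)\qquad(x,y\in\gb),
\]
and the image of each subdisc is a point or a disc. Such a function is either constant, or is injective and adds $v(g')$ to the radius of each subdisc.

\begin{fact}[{\cite[\S\S\,1.3, 3.2]{CHR}}]\label{jac}
If $g:\VF\fun\VF$ is $\RV$-definable, there is a finite definable set $C\sub\VF$ such that $g$ has the Jacobian property on every disc that misses $C$.
\end{fact}

\begin{lem}\label{prep}
Let finitely many definable sets $X\sub\VF\times\RV^m$ be given, together with finitely many definable functions on them. There is a finite definable set $C\sub\VF$ such that, for every disc $\gb$ missing $C$,
\begin{itemize}
\item the fibers $X_x$ and the functions into $\RV$ or $\Gamma$ do not depend on $x\in\gb$;
\item for each of the functions $g$ into $\VF$ and each $u$ in the fiber, $g(\cdot,u)$ has the Jacobian property on $\gb$.
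\end{itemize}
\end{lem}

We say that $C$ \emph{prepares} the data.

\begin{proof}
Treat the functions into $\RV$ or $\Gamma$ as sets, by pulling back their graphs to $\RV$. In quantifier-free definitions, $x$ occurs only in terms $\rv(Q(x))$ with $0\ne Q\in F[x]$, and these are constant on any disc missing the zeros of the $Q$. For the second item, Fact~\ref{jac} gives a finite definable set for each $u$. By compactness finitely many of these sets suffice, and we take their union.
\end{proof}

In particular, an $\RV$-definable subset of $\VF$ is a neighborhood of each of its points outside $F^{\ac}$, and it contains or misses each disc that misses $F^{\ac}$. An $\RV$-definable element of $\VF$ therefore lies in $F^{\ac}$.

\begin{lem}\label{rank}
For $x\in\VF^n$ and a tuple $u$ in $\RV$ we have $\rk(u/F)\le\rk(u/F(x))+n$.
\end{lem}

\begin{proof}
We may assume $n=1$ and $x\notin F^{\ac}$. Let $u_0$ be a maximal subtuple of $u$ independent over $F(x)$. Then $u$ lies in a finite fiber $Y_{x,u_0}$ of a definable set $Y$. Let $C\ne\emptyset$ prepare $Y$, and let $c\in C$ maximize $v(x-c)$. The disc $c+\rv(x-c)^\sharp$ misses $C$, so $Y_x$ is definable over $c$ and $\rv(x-c)$. Hence $u$ is algebraic over $u_0$ and $\rv(x-c)$.
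\end{proof}

\subsection{Boundedness and continuity}

A set $X\sub\VF^n\times\RV^m$ is \emph{bounded} if the valuations of its $\VF$-coordinates are bounded below and those of its $\RV$-coordinates are bounded on both sides.

\begin{lem}\label{compact}
Let $X$ be definable, closed and bounded, and let $Y\sub X\times\Gamma$ be definable. Suppose that each point of $X$ has a neighborhood over which $Y$ is bounded above. Then $\pr_\Gamma(Y)$ has an upper bound in $v(F^\times)$.
\end{lem}

\begin{proof}
Pulling back along $\rv$, we may assume $X\sub\VF^n$. Let $E\supseteq F$ be a small model, choose $\epsilon\ne0$ with $v(\epsilon)>v(E^\times)$, and put $E'=E(\epsilon)^{\ac}$. If $\pr_\Gamma(Y)$ is not bounded above, there is $(a,\gamma)\in Y(E')$ with $\gamma>v(\epsilon)$. Coarsen the valuation of $E'$ by the convex hull of $v(E^\times)$. The result extends the $\epsilon$-adic valuation of $E(\epsilon)$, so its residue field is $E$. Since $X$ is bounded, $a$ has a residue $a_0\in E^n$, and $a$ lies in every $E$-definable neighborhood of $a_0$. Thus $a_0\in X$. The neighborhood and the bound at $a_0$ may be chosen over $E$, which contradicts $\gamma>v(\epsilon)$.
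\end{proof}

For instance, the union of a definable family of bounded sets in $\RV$, indexed by a bounded set in $\RV$, is bounded.

\begin{lem}\label{cont}
Let $X\sub\VF\times\VF^n$ and $h:X\fun\VF$ be $\RV$-definable, and let $(x,y)\in X$ with $x\notin F^{\ac}$. If $h(x,\cdot)$ is continuous at $y$, then $h$ is continuous at $(x,y)$.
\end{lem}

\begin{proof}
Given a disc $\gb\ni h(x,y)$, choose a product of discs $\ga\ni y$ with $h(x,\ga\cap X_x)\sub\gb$. By saturation there is $e\in\ga\times\gb$ whose coordinates are algebraically independent over $F(x)$. Then $x\notin F(e)^{\ac}$. The set $\{x':h(x',\ga\cap X_{x'})\sub\gb\}$ is $\RV$-definable over $F(e)$, so it is a neighborhood of $x$.
\end{proof}

\begin{lem}\label{generic}
Let $r\in\RV^d$ be independent.
\begin{enumerate}
\item The coordinates of each point of $r^\sharp$ are algebraically independent over $F$, and $r^\sharp$ has no nonempty proper $\RV$-definable subset.
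\item Every $\RV$-definable function $h:r^\sharp\fun\VF$ is continuous.
\item If $s\in\RV$ is algebraic over $r$, there is an $(r,s)$-definable function $r^\sharp\fun s^\sharp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $d$. Write $r=(r_0,s)$ and let $a\in r_0^\sharp$. If $s^\sharp$ met $F(a)^{\ac}$, then $s$ would lie in a finite fiber $Y_a$ of a definable set $Y$. By induction, the fibers of $Y$ are constant over $r_0^\sharp$. So $Y_a$ would be $r_0$-definable, contrary to independence. Hence $s^\sharp$ misses $F(a)^{\ac}$, which gives the first claim. It also shows that each fiber over $r_0^\sharp$ of an $\RV$-definable subset of $r^\sharp$ is empty or $s^\sharp$, and the second claim follows by induction.

(2) Let $a\in r^\sharp$. By (1), $a_i\notin F(a_{<i})^{\ac}$. Lemma~\ref{cont} shows, for $i=d,\dots,1$ in turn, that $h(a_{<i},\cdot)$ is continuous at $a_{\ge i}$.

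(3) Let $a\in r^\sharp$. By Fact~\ref{basic}(2), $s^\sharp$ meets a finite $F(a)$-definable set. The mean of the intersection is an $(a,s)$-definable point of $s^\sharp$. By (1), the same formula works for every $a\in r^\sharp$.
\end{proof}

\section{The two categories}\label{sec:cat}

\subsection{Proper invariant and doubly bounded objects}

\begin{defn}
Let $0\le n\le k$. An \emph{$(n,k)$-object} is a bounded clopen definable set $X\sub\VF^n\times\RV^m$, together with a locally constant definable \emph{weight} $\omega:X\fun\Gamma$, such that
\[
\rk(u/F(x))\le k-n\qquad\text{for all }(x,u)\in X.
\]
A \emph{level} of $X$ is an element $\delta\ge0$ of $v(F^\times)$ such that $X\sub\OO_{-\delta}^n\times\RV^m$ and both $X$ and $\omega$ are invariant under translation by $\MM_\delta^n$.
\end{defn}

Every object has a level. To see this, apply Lemma~\ref{compact} to the triples $(x,u,\min_iv(x_i-x'_i))$ such that $(x,u)\in X$ and $(x',u)$ is outside $X$ or has a different weight. Any larger element of $v(F^\times)$ is again a level. Fixing a value $x$ of one $\VF$-coordinate gives an $(n-1,k-1)$-object $X_x$ over $F(x)$.

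\begin{defn}
The objects of $\mVF[k]$ are the $(k,k)$-objects. A \emph{unary morphism} $G:(A,\omega)\fun(B,\sigma)$ is a definable homeomorphism of the form
\[
G(a,y,u)=(a,g(a,y,u),h(a,y,u)),\qquad a\in\VF^{k-1},\ y\in\VF,
\]
such that, outside a definable set with empty interior,
\begin{equation}\label{mp}
v(\partial g/\partial y)=\lambda,\qquad\text{where }\lambda=\omega-\sigma\circ G.
\end{equation}
The morphisms of $\mVF[k]$ are the composites of unary morphisms and permutations of the $\VF$-coordinates. For $k=0$ they are the definable bijections that preserve weights.
\end{defn}

\begin{rem}
This is the category of \cite[Definition~6.34]{FY}, the weight being the volume form. The rank condition says that the $\RV$-fibers are finite. A proper invariant pair is clopen with a locally constant form, and the converse holds because levels exist. A proper covariant homeomorphism is a homeomorphism for our topology. Conversely, by Lemma~\ref{compact} applied as above, a definable homeomorphism between objects and its inverse are uniformly continuous, with $\RV$-components constant on the cosets of some $\MM_\delta^k$. This is proper covariance.
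\end{rem}

\begin{defn}
A \emph{frame} of a $(0,k)$-object $(U,\omega)$ is a definable finite-to-one map $f:U\fun\RV^k$. The objects of $\mRV[k]$ are the framed $(0,k)$-objects, and its morphisms are the definable bijections that preserve weights. The \emph{lift} of such an object is the $(k,k)$-object
\[
\mL(U,f)=\{(x,u):u\in U,\ x\in f(u)^\sharp\},\qquad\text{with weight }\omega(u)-\Sigma f(u).
\]
\end{defn}

In \cite{FY} one records the volume form $\omega-\Sigma f$ instead of $\omega$; the Jacobian condition imposed there on morphisms says exactly that $\omega$ is preserved. Every $(0,k)$-object has a frame, by compactness: piecewise, take a coordinate projection padded with $1$'s. Since morphisms ignore frames, $\gsk\mRV[k]$ is the set of isomorphism classes of $(0,k)$-objects under disjoint union. On both sides $\gsk$ denotes the Grothendieck semigroup and $\ggk$ its groupification, and $[*]$ indicates the direct sum over $k$, with multiplication given by the cartesian product and the sum of the weights.

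\subsection{Annular blowups}

\begin{defn}\label{blowup}
An \emph{aperture} on a $(0,k)$-object $(U,\omega)$ is a definable function $\tau:U\fun\RV$ such that $v(\tau(u))\ge0$, with equality whenever $\rk(u/F)=k$. Its \emph{locus} is the set where $v(\tau(u))>0$. The \emph{blowup} $U^\tau$ is the $(0,k)$-object
\[
\{(u,s):u\in U,\ 0<v(s)\le v(\tau(u))\}\ \sqcup\ \{(u,s):u\in U,\ s=\tau(u)\}
\]
with weight $\omega(u)+v(s)$. Let $\sim$ be the equivalence relation generated by isomorphisms and blowups, and $(\bm P_{\RV})$ the subgroup of $\ggk\mRV[*]$ generated by the elements $[U^\tau]-[U]$.
\end{defn}

The blowups of \cite[Definition~7.2]{FY} are those in which $\tau$ takes finitely many values, each of them definable.

\begin{lem}\label{cong}
The relation $\sim$ is a semiring congruence, so $(\bm P_{\RV})$ is a homogeneous ideal. We have $U\sim V$ if and only if $U$ and $V$ have isomorphic iterated blowups.
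\end{lem}

\begin{proof}
The objects $U^\tau\sqcup V$ and $U^\tau\times V$ are isomorphic to blowups of $U\sqcup V$ and $U\times V$, which gives the first claim. Up to isomorphism, $U^\tau$ depends only on $v\circ\tau$. Given two apertures $\tau_1,\tau_2$, let $\tau$ be pointwise one of them with the larger valuation. Then $U^\tau$ is isomorphic to the blowup of $U^{\tau_i}$ with aperture $1$ on the first summand and $\tau/\tau_i$ on the second. So any two blowups have a common blowup, and hence any two iterated blowups have a common iterated blowup. Therefore having isomorphic iterated blowups is a transitive relation.
\end{proof}

\begin{conv}\label{uniform}
Rank bounds are witnessed by frames, and the other conditions we impose on definable data are first-order in the parameters. So if data of a given kind exist over $F(x)$ for every $x$, then by compactness finitely many formulas provide them for all $x$. Partitioning and padding with constant coordinates, we obtain a single definable family.
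\end{conv}

\section{Charts}\label{sec:charts}

\subsection{Splitting and freezing}

\begin{defn}\label{chart}
The point $\VF^0$ is a cell. A set $Z\sub\VF^n$ is a \emph{cell} of radius $(\gamma_1,\dots,\gamma_n)$ if $\pr_1(Z)$ is a disc of radius $\gamma_1$ and each fiber over it is a cell of radius $(\gamma_2,\dots,\gamma_n)$.

A \emph{chart} of an $(n,k)$-object $(X,\omega)$ is a definable surjection $p$ from $X$ onto a bounded set $W$ in $\RV$, together with a definable map $\rho:W\fun\RV^n$, such that for each $w\in W$,
\begin{itemize}
\item $p^{-1}(w)=Z_w\times\{u_w\}$, where $Z_w$ is a cell of radius $(v(\rho_i(w)))_i$;
\item $\omega$ has a constant value $\omega_w$ on $p^{-1}(w)$.
\end{itemize}
The \emph{index} of the chart is $W$ with the weight $\omega_w+\Sigma\rho(w)$. It is a $(0,k)$-object by Lemma~\ref{rank}. Cells and charts for other orders of the $\VF$-coordinates are defined in the same way.
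\end{defn}

\begin{ter}[Splitting]\label{split}
Let $p:X\fun W$ be a chart of a $(1,k)$-object, $C\sub\VF$ a finite definable set, and $W_0\sub W$ a definable set of indices whose discs meet $C$. For $w\in W_0$ let $c_w\in Z_w$ be the mean of $C\cap Z_w$. Since $c_w\in F^{\ac}$ and $w=p(c_w,u_w)$, we have $\rk(w/F)<k$. So any definable $\tau:W_0\fun\RV$ with $v\circ\tau\ge0$, extended by $1$, is an aperture on $W$. Cut each $Z_w$, $w\in W_0$, into the \emph{lateral} discs
\[
c_w+(\rho(w)s)^\sharp,\qquad 0<v(s)\le v(\tau(w)),
\]
and the \emph{central} disc around $c_w$ of radius $v(\rho(w)\tau(w))$. This gives a new chart, whose index is $W^\tau$. A lateral disc contains fewer points of $C$ than $Z_w$ does, because it does not contain their mean.
\end{ter}

\begin{lem}\label{grid}
Let $C\sub\VF$ be finite and definable, and let $\delta=v(\varpi)\ge0$ with $\varpi\in F^\times$. The $(1,1)$-object $\OO_{-\delta}$, with weight $0$, has a chart $\pi$ whose discs have the form $e(z)+\rho(z)^\sharp$ with $e$ definable, and in which every disc meeting $C$ has radius $\delta$.
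\end{lem}

\begin{proof}
Start with $\MM_\delta$ and the discs $s^\sharp$ for $-\delta\le v(s)\le\delta$. Split all discs of radius less than $\delta$ that meet $C$, using $\tau=\rv(\varpi)/\rho$, and repeat. Central discs have radius $\delta$, so this stops after at most $|C|$ rounds. All the discs have the required form, since $c+\MM_\delta=(c-\varpi)+\rv(\varpi)^\sharp$.
\end{proof}

\begin{nota}[Freezing]\label{freeze}
Given $C$ and $\delta$, fix such a chart $\pi$. For $x\in\OO_{-\delta}$, let $\bar x$ be the mean of the points of $C$ in the disc of $\pi$ containing $x$; if there are none, let $\bar x=x$. Then $v(x-\bar x)>\delta$, and on each disc of $\pi$ either $\bar x$ is constant or $\bar x=x\notin C$.

Let $(Y_x,\omega_x)$ be a definable family of $(0,k-1)$-objects over the fields $F(x)$, prepared by $C$. Then $(Y_{\bar x},\omega_{\bar x})$ depends only on $\pi(x)$, and we put
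\[
\overline Y=\{(\pi(x),u):x\in\OO_{-\delta},\ u\in Y_{\bar x}\},\qquad\text{with weight }\omega_{\bar x}(u)+v(\rho(\pi(x))).
\]
This set is bounded by Lemma~\ref{compact}. Since $\pi(x)=\pi(\bar x)$, Lemma~\ref{rank} gives
\begin{equation}\label{rk}
\rk((\pi(x),u)/F)\le\rk(u/F(\bar x))+1.
\end{equation}
So $\overline Y$ is a $(0,k)$-object. If $Y$ is itself a $(1,k)$-object of level $\delta$, then $(x,u)\efun(\pi(x),u)$ is a chart of $Y$ with index $\overline Y$.
\end{nota}

\subsection{Existence of charts}

Call a chart of a $(k,k)$-object \emph{centered} if there are definable functions $c_1,\dots,c_k$ with
\[
Z_w=\{x: x_i\in c_i(w,x_{<i})+\rho_i(w)^\sharp\text{ for }i=1,\dots,k\},
\]
such that each $c_i(w,\cdot)$ is continuous on $\pr_{<i}(Z_w)$ and, if $k\ge2$, $c_2(w,\cdot)$ has the Jacobian property on $\pr_1(Z_w)$.

\begin{prop}\label{exist}
Every $(k,k)$-object $A$ has a centered chart.
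\end{prop}

\begin{proof}
For $k=0$ take the identity. For $k>0$, induction and Convention~\ref{uniform} give a definable family of centered charts $p_x:A_x\fun W_x$, $x\in\VF$, with data $\rho_x$, $u_{x,w}$ and centers $c_{x,2},\dots,c_{x,k}$. Consider the set of those $x$ over which some function $(x,y)\efun c_{x,i}(w,y)$ has a discontinuity. It is definable, and it lies in $F^{\ac}$ by Lemma~\ref{cont}, so it is finite. Enlarge it to a set $C$ that prepares the weighted sets $W_x$, the functions $\rho_x(w)$ and $u_{x,w}$ and, if $k\ge2$, the function $c_{x,2}(w)$.

Freeze with respect to $C$ and a level $\delta$ of $A$. Since $A_x=A_{\bar x}$ as weighted sets, the formula
\[
p(x,y,u)=(\pi(x),p_{\bar x}(y,u))
\]
defines a chart of $A$ with index $\overline W$. The cell indexed by $(z,w)$ has centers $e(z)$ and $c_{\bar x,i}(w,\cdot)$. Over a disc of $\pi$ that meets $C$, these do not depend on $x$. Over any other disc of $\pi$, they have the required properties by the choice of $C$.
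\end{proof}

\begin{cor}\label{surj}
If $(p,\rho)$ is a centered chart of $A$ with index $W$, then $\rho$ is a frame of $W$ and $A$ is isomorphic to $\mL(W,\rho)$.
\end{cor}

\begin{proof}
For $0\le j\le k$ let
\[
A^j=\{(x,w):w\in W,\ x_{\le j}\in\pr_{\le j}(Z_w),\ \rv(x_i)=\rho_i(w)\text{ for }i>j\},
\]
with weight $\omega_w$. These sets are bounded, and they are clopen because the centers are continuous. The map $(x,u)\efun(x,p(x,u))$ is a homeomorphism $A\fun A^k$. Subtracting $c_j(w,x_{<j})$ from $x_j$ is a homeomorphism $A^j\fun A^{j-1}$, with derivative $1$ in that coordinate. If $(x',w)\in A^j$ is the image of $(x,u)\in A$, then $x$ is $\RV$-definable over $F(x')$, so $x$, $u$ and $w$ are algebraic over $F(x')$. Thus each $A^j$ is a $(k,k)$-object and the maps are morphisms. For $j=0$ this says that $\rho$ is finite-to-one, and $A^0=\mL(W,\rho)$.
\end{proof}

\subsection{Lifting isomorphisms and blowups}

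\begin{prop}\label{lift}
The class of $\mL(U,f)$ in $\gsk\mVF[k]$ depends only on the $\sim$-class of $U$.
\end{prop}

\begin{proof}
For isomorphisms, it is enough to compare two frames $f,f'$ of $U$. Fix $u\in U$ and consider the $u$-definable tuples $t\in\RV^k$ over which $u$ is algebraic. A \emph{move} between two of them is a permutation, or a change of one coordinate from $s$ to $s'$ for which there is a $u$-definable homeomorphism $t^\sharp\fun t'^\sharp$ that alters only this coordinate and has derivative of valuation $v(s'/s)$ in it. It suffices to join $f(u)$ to $f'(u)$ by moves. Indeed, the same formulas then give a morphism between the two lifts over a definable subset of $U$ containing $u$. By compactness $U$ has a finite partition into such subsets, and we add up the classes.

Let $r$ be a maximal independent subtuple of $t$, and $s$ another coordinate. Lemma~\ref{generic} gives a continuous $c:r^\sharp\fun s^\sharp$, and division by $c$ is a move that replaces $s$ with $1$. So we may assume that the two tuples are $(r,1,\dots,1)$ and $(r',1,\dots,1)$, with $r$, $r'$ independent and interalgebraic. By the exchange property we may further assume $r=(r_0,s)$ and $r'=(r_0,s')$. Take $c:r^\sharp\fun s'^\sharp$ from Lemma~\ref{generic}(3). For $a\in r_0^\sharp$, neither $s^\sharp$ nor $s'^\sharp$ meets $F(a)^{\ac}$. Hence $c(a,\cdot)$ has the Jacobian property on $s^\sharp$, and its image is all of $s'^\sharp$. It is therefore a bijection whose derivative has valuation $v(s'/s)$. The map $(a,y)\efun(a,c(a,y))$ and its inverse are continuous by Lemma~\ref{generic}(2), so this is a move.

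For a blowup $U^\tau$ we may assume that the locus is all of $U$. Choose a definable finite-to-one map $f_0:U\fun\RV^{k-1}$. By the first part we may use the frames $(f_0(u),1)$ on $U$ and $(f_0(u),s)$ on $U^\tau$. Lemma~\ref{generic}, applied to a maximal independent subtuple of $f_0(u)$, and compactness give a definable function $c(a,u)\in\tau(u)^\sharp$ that is continuous in $a\in f_0(u)^\sharp$. Then
\[
(a,y,u)\efun
\begin{cases}
(a,\ y-1,\ u,\ \rv(y-1))&\text{if }v(y-1)\le v(\tau(u)),\\
(a,\ y-1+c(a,u),\ u,\ \tau(u))&\text{otherwise}
\end{cases}
\]
is a unary morphism between the lifts, the two cases mapping onto the two summands.
\end{proof}

\section{Integration through charts}\label{sec:int}

\subsection{One variable}

\begin{lem}\label{one}
Any two charts $p,p'$ of a $(1,k)$-object have equivalent indices.
\end{lem}

\begin{proof}
Two discs are nested or disjoint, so $(p,p')$ is again a chart. We may thus assume that $p'$ refines $p$. Let $C$ prepare $p'$. Call an index $w$ of $p$ \emph{unfinished} if $p'$ is not constant on $p^{-1}(w)$; then $Z_w$ meets $C$. Split the unfinished discs with the aperture
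\[
\tau(w)=\rho'(p'(c_w,u_w))/\rho(w).
\]
The central disc is then the disc of $p'$ through $(c_w,u_w)$. Every other disc of $p'$ in $p^{-1}(w)$ misses $c_w$, and so lies in a lateral disc. Hence $p'$ refines the new chart, and the largest number of points of $C$ in an unfinished disc has dropped. After at most $|C|$ rounds the two charts have the same fibers. So the index of $p'$ is isomorphic to an iterated blowup of the index of $p$.
\end{proof}

\begin{lem}\label{fiberwise}
Let $X,X'$ be $(1,k)$-objects such that $X_x\sim X'_x$ over $F(x)$ for every $x\in\VF$. Then any charts of $X$ and $X'$ have equivalent indices.
\end{lem}

\begin{proof}
By Convention~\ref{uniform} there are definable families $X=Y^0,\dots,Y^r=X'$ of $(0,k-1)$-objects such that, of any two consecutive ones, one is fiberwise isomorphic to a blowup of the other, through definable families of apertures and bijections. (Treat the finitely many pieces of $\VF$ one after another, with aperture $1$ elsewhere.) Freeze with respect to a set preparing all these data and a common level of $X$ and $X'$. Evaluated at $\bar x$, the apertures and bijections depend only on $\pi(x)$. They therefore descend to the objects $\overline{Y^i}$, and the apertures remain apertures by \eqref{rk}. So $\overline X\sim\overline{X'}$. These are indices of charts of $X$ and $X'$, and Lemma~\ref{one} applies.
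\end{proof}

\subsection{Transpositions and unary morphisms}

\begin{lem}\label{swap}
For $k\ge2$, the map $p$ of a centered chart is also a chart for the order $(2,1,3,\dots,k)$, with the same index.
\end{lem}

\begin{proof}
Fix $w$ and drop it from the notation. Only $Z=\pr_{\le2}(Z_w)$ has to be examined. Let $\gb=\pr_1(Z)$ and $c=c_2+b$, where $b\in\rho_2^\sharp$ is arbitrary. Then
\[
Z=\{(x,y):x\in\gb,\ v(y-c(x))>v(\rho_2)\}.
\]
The element $d=\rv(c')$ depends definably on $w$. If $v(d\rho_1)\ge v(\rho_2)$, which includes the case $c'=0$, the fibers $Z_x$ all coincide. So $Z$ is a product of two discs, and we replace $(\rho_1,\rho_2)$ with $(\rho_2,\rho_1)$. Otherwise $c$ maps $\gb$ bijectively onto a disc of radius $v(d\rho_1)<v(\rho_2)$, and
\[
Z=\{(x,y):y\in c(\gb),\ v(x-c^{-1}(y))>v(\rho_2/d)\}.
\]
We then replace $(\rho_1,\rho_2)$ with $(d\rho_1,\rho_2/d)$. In both cases $\Sigma\rho$ is unchanged.
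\end{proof}

\begin{lem}\label{lines}
Let $G:A\fun B$ be a unary morphism. For every $a\in\VF^{k-1}$, \eqref{mp} holds at all but finitely many points of $A_a$. In particular, if $k\ge2$, then $G$ restricts to a unary morphism $A_x\fun B_x$ over $F(x)$ for every value $x$ of the first coordinate.
\end{lem}

\begin{proof}
Let $C$ prepare $g(a,\cdot,\cdot)$ over $F(a)$, and let $(y,u)\in A_a$ with $y\notin C$. Choose a box $\ga\times\gb\times\{u\}\sub A$ around $(a,y,u)$ on which $h$ and $\lambda$ are constant, with $\gb$ a disc missing $C$, and drop $u$ from the notation. By Fact~\ref{jac} and compactness there is an $N$ such that each $g(a',\cdot)$, $a'\in\ga$, has the Jacobian property on all subdiscs of $\gb$ missing some $N$ points. Take $N+1$ disjoint subdiscs $\gb_i\sub\gb$ and distinct points $y_i,y_i'\in\gb_i$. Since $g$ is continuous and $g(a,\cdot)$ is injective on $\gb$, for $a'$ near $a$ and all $i$ we have
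\[
v(g(a',y_i)-g(a',y_i'))=v(g(a,y_i)-g(a,y_i')).
\]
By Fact~\ref{basic}(1), we can choose such an $a'$ for which \eqref{mp} fails at only finitely many points of $\{a'\}\times\gb$. Now $g(a',\cdot)$ has the Jacobian property on some $\gb_i$, and for this $i$ the left side is $\lambda+v(y_i-y_i')$. As $g(a,\cdot)$ has the Jacobian property on $\gb$, its derivative has valuation $\lambda$ there.
\end{proof}

Working line by line, we also see that the inverse of a unary morphism is a unary morphism.

\begin{lem}\label{change}
If $G:A\fun B$ is a unary morphism of $(1,1)$-objects, then $A$ and $B$ have charts with the same index.
\end{lem}

\begin{proof}
Let $C$ prepare $A,g,h,\omega,\lambda$, so that $v(g')=\lambda$ away from $C$. Let $(c,u)$ be one of the finitely many points of $A$ with $c\in C$, and drop $u$ from the notation. Near $c$ the functions $h,\omega,\lambda$ are constant. For $x\ne c$ near $c$, the disc $c+\rv(x-c)^\sharp$ misses $C$. Its image under $g$ is a disc of radius $v(x-c)+\lambda$ that does not contain $g(c)$. Hence
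\[
v(g(x)-g(c))\le v(x-c)+\lambda.
\]
The same argument for $G^{-1}$ gives the reverse inequality. Since $G$ is a homeomorphism, the following holds for all large $\gamma$: the disc $c+\MM_\gamma$ contains no other point of $C$, the functions $h,\omega,\lambda$ are defined and constant on it, and
\[
g(c+\MM_\gamma)=g(c)+\MM_{\gamma+\lambda}.
\]
By $o$-minimality, there is a level $\delta=v(\varpi)$ of $A$, with $\varpi\in F^\times$, such that this holds for all $(c,u)$ and all $\gamma>\delta$. Taking unions, it holds for $\gamma=\delta$.

Freeze with respect to $C$ and $\delta$, and let $p(x,u)=(\pi(x),u)$ be the resulting chart of $A$. Then $G$ maps each disc of $p$ onto a disc, adding $\lambda$ to the radius and subtracting $\lambda$ from the weight. So $(p\circ G^{-1},d\rho)$ is a chart of $B$ with the same index, provided that $d$ is a definable function from the index to $\RV$ with $v(d)=\lambda$. If $F$ is trivially valued, then $\lambda=0$ by Lemma~\ref{compact}, and we take $d=1$. Otherwise we may assume $\delta>0$. We then take $d=\rv(g')$ on the discs missing $C$, and $d=\rv(g'(c+\varpi^2))$ on $c+\MM_\delta$.
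\end{proof}

\subsection{The bounded integral}

\begin{prop}\label{unique}
Any charts of isomorphic objects of $\mVF[k]$, for any orders of the coordinates, have equivalent indices.
\end{prop}

\begin{proof}
We use induction on $k$, for all $F$ at once. The case $k=0$ is trivial. For $k>0$ we first prove:
\begin{itemize}
\item[$(*)$] Let $A,A'$ be $(k,k)$-objects whose fibers over each value $x$ of the $i$th coordinate are isomorphic over $F(x)$. Then charts of $A$ and $A'$, for orders beginning with $i$, have equivalent indices $W$ and $W'$.
\end{itemize}
Let $X=\{(x,w):w\in W,\ x\in\pr_i(Z_w)\}$, and give $(x,w)$ the weight of $w$ minus the radius of $\pr_i(Z_w)$. Each $X_x$ is the index of a chart of $A_x$. So $X$ is a $(1,k)$-object, and $(x,w)\efun w$ is a chart of it with index $W$. Define $X'$ in the same way. By induction $X_x\sim X_x'$ over $F(x)$ for every $x$, so $W\sim W'$ by Lemma~\ref{fiberwise}.

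By $(*)$ with $A'=A$, two charts of $A$ have equivalent indices if their orders begin with the same coordinate. For $i\ne j$, Proposition~\ref{exist} and Lemma~\ref{swap} give a single index belonging both to an order beginning with $i$ and to one beginning with $j$. Hence all charts of $A$ have equivalent indices. In particular, their class is invariant under permutations of the coordinates. It is invariant under unary morphisms by Lemma~\ref{change} if $k=1$, and by Lemma~\ref{lines} and $(*)$ if $k\ge2$.
\end{proof}

\begin{thm}\label{main}
Let $k\ge0$. Sending an object to the index of any of its charts defines an isomorphism of semigroups
\[
\int_+^\diamond:\gsk\mVF[k]\fun\gsk\mRV[k]/{\sim}.
\]
Its inverse is induced by $\mL$; that is, $\int^\diamond_+[A]$ is the class of $(U,f)$ exactly when $[A]=[\mL(U,f)]$. These maps are compatible with products, and they induce an isomorphism of graded rings
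\[
\int^\diamond:\ggk\mVF[*]\fun\ggk\mRV[*]/(\bm P_{\RV}).
\]
\end{thm}

\begin{proof}
By Propositions~\ref{exist} and~\ref{unique}, the map is well defined on isomorphism classes. It is additive and multiplicative, because disjoint unions and products of charts are charts. By Proposition~\ref{lift}, $\mL$ induces a homomorphism in the opposite direction. Corollary~\ref{surj} says that $\mL\circ\int_+^\diamond$ is the identity. So is $\int_+^\diamond\circ\,\mL$, since $(x,u)\efun u$, with $\rho=f$, is a chart of $\mL(U,f)$ whose index is $U$. The last assertion follows by summing over $k$ and groupifying, using Lemma~\ref{cong}.
\end{proof}

\section{Constant apertures}\label{sec:counter}

The ideal $(\bm P_\Gamma)$ of \cite{FY} is generated by the elements $\bm P_\gamma=[\{1\}^\tau]-[\{1\}]$ of degree $1$, where $\{1\}$ has weight $0$ and $\tau\in\RV$ is a definable element of valuation $\gamma\ge0$. Objects related by blowups of constant aperture are congruent modulo $(\bm P_\Gamma)$. The following example therefore refutes both assertions of \cite[Theorem~7.26]{FY} as printed.

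\begin{prop}\label{counter}
Let $\C\dpar t\sub F\sub\tilde\C$, with $v(t)=1$. Let $U$ be the $(0,2)$-object $\{w\in\RV:0\le v(w)\le1\}$ with weight $0$, and let $\tau(w)=w$. Then $U$ and $U^\tau$ have isomorphic lifts, but $[U^\tau]-[U]\notin(\bm P_\Gamma)$.
\end{prop}

\begin{proof}
Use the frames $(w,1)$ and $(w,s)$. The lift of $U$ is $\{(x,y):0\le v(x)\le1,\ y\in1+\MM\}$. It is mapped onto the two summands of the lift of $U^\tau$ by the unary morphism that sends $(x,y)$ to $(x,y-1)$ if $v(y-1)\le v(x)$, and to $(x,y-1+x)$ otherwise.

Suppose that $[U^\tau]-[U]\in(\bm P_\Gamma)$. This involves finitely many parameters, so we may assume $F=\C\dpar{t^{1/N}}$ for some $N$. Let $R=\C^\times t^{\Z/2N}\sub\RV(\tilde\C)$. This is the fixed set of $\operatorname{Gal}(\tilde\C/\C\dpar{t^{1/2N}})$, so definable maps send $R$-points to $R$-points. For any $(0,k)$-object $(V,\omega)$, the set $V(R)$ lies in finitely many copies of a complex torus. By quantifier elimination it is constructible, and definable maps are constructible on it. The fibers of $\omega$ partition $V(R)$ into countably many constructible sets, of which only finitely many can be nonempty. Let $\beta$ be the virtual Poincar\'e polynomial, so that $\beta(\C^\times)=q^2-1$. It is additive, multiplicative and invariant under constructible bijections. Hence
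\[
H(V)=\sum_{\gamma\in\Q}e^{2\pi\sqrt{-1}N\gamma}\,\beta\bigl(V(R)\cap\omega^{-1}(\gamma)\bigr)
\]
defines a ring homomorphism $\ggk\mRV[*]\fun\C[q]$.

A point of weight $0$, blown up with an aperture in $R$ of valuation $j/2N$, contributes
\[
(q^2-1)\sum_{i=1}^j(-1)^i+(-1)^j=
\begin{cases}1&\text{if $j$ is even},\\-q^2&\text{if $j$ is odd}.\end{cases}
\]
A definable element of $\RV$ has valuation in $\Z/N$, so $H$ vanishes on $(\bm P_\Gamma)$. But $U(R)$ consists of the tori $\C^\times t^{j/2N}$ for $0\le j\le2N$, and $N$ of these have $j$ odd. Therefore
\[
H(U^\tau)-H(U)=-N(q^2-1)(q^2+1)\ne0.\qedhere
\]
\end{proof}

\begin{rem}
Over $\C\dpar t$ the failure occurs already in degree $1$. Take $U=\{w:w^2=\rv(t)\}$, $\tau(w)=w$ and $N=1$; the difference is then $-2(q^2+1)$. Variable apertures arise in the argument of \cite{FY} as well, for instance in its Lemma~7.14, where blowups defined over varying parameters are assembled into one.

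The printed statement does follow from Theorem~\ref{main} in two cases. If $F$ is trivially valued, all loci are empty. If $F$ is algebraically closed and $k\le1$, they are finite sets of definable points.
\end{rem}

\begin{rem}\label{survive}
The larger ideal is compatible with the comparison maps of \cite{FY}. Let $\ggk\mu\RV[*]$ be the Grothendieck ring of weighted sets with no boundedness condition, and $\ggk\RV[*]$ the one without weights. The two integrals of \cite{HK} take values in $\ggk\mu\RV[*]/(\bm P)$ and $\ggk\RV[*]/(\bm P-1)$. Here $\bm P=[\{1\}]-[\RV^{\circ\circ}]$ has degree $1$, and $\RV^{\circ\circ}=\{s:v(s)>0\}$ has weight $v(s)$.

Let $\tau$ be an aperture on a $(0,k)$-object $U$ with $k\ge1$. Let $L$ be its locus, regarded in degree $k-1$, and let $L'$ be the same set with weight $\omega+v\circ\tau$. Division by $\tau$ identifies $\{(u,s):u\in L,\ v(s)>v(\tau(u))\}$ with $L'\times\RV^{\circ\circ}$. Hence, in $\ggk\mu\RV[*]$,
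\[
[U^\tau]-[U]=([L']-[L])\,\bm P.
\]
So $(\bm P_{\RV})$ maps into $(\bm P)$, and it maps to zero when weights are forgotten. All three integrals are inverse to lifting, so the interpolation diagram \cite[(1.2)]{FY} commutes with $(\bm P_{\RV})$ in place of $(\bm P_\Gamma)$.
\end{rem}

\end{document}
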